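\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]

\def\Z{\mathbb{Z}}
\def\Q{\mathbf{Q}}
\def\B{\mathbf{B}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\e{\varepsilon}
\def\be{\mathbf{e}}
\def\half{\lfloor n/2\rfloor}

\begin{document}

\begin{center}
{\bf A planar random walk killed on a finite set:\\
sharp asymptotics without moment conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\it running head}: killed random walk without moment conditions

\noindent{\it key words}: two-dimensional random walk; transition probability; random walk bridge; sampling without replacement

\begin{abstract}
For an arbitrary irreducible random walk on $\Z^2$ we show that the $n$-step transition probability of the walk killed on a finite set is asymptotic to the free one, $p^n(y-x)$, times the survival probabilities of the walk from $x$ and of the dual walk from $y$, as soon as $p^n(y-x)\ge\exp(-n^{o(1)})$. No moment is assumed, and the error bound is of optimal order. For centred walks of finite variance this extends a theorem of Uchiyama from the parabolic region to $|y-x|\le n^{1/2+o(1)}$, which is best possible. We also obtain the asymptotic form, again for every walk, when $(y-x)/n$ stays in a compact subset of the interior of the convex hull of the steps.
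\end{abstract}

\section{Introduction and main results}

Let $S_n=S_0+Z_n$, $Z_n=X_1+\cdots+X_n$, be an irreducible random walk on $\Z^2$ whose steps are independent copies of a variable $X$ with law $p$. Write $P_x$ for its law when $S_0=x$, and put $p^n(z)=P[Z_n=z]$ and $G_n=\sum_{k=0}^np^k(0)$. Let $A$ be a finite non-empty set and $\sigma_A=\inf\{n\ge1:S_n\in A\}$. We study
$$p_A^n(x,y)=P_x[\sigma_A\ge n,\ S_n=y].$$
For $y\notin A$ this is the transition probability of the walk killed on $A$, and for $y\in A$ it is the space-time hitting distribution. For a recurrent walk let $a(x)=\sum_k[p^k(0)-p^k(-x)]$ be the potential kernel and put
\begin{equation}\label{u}
u_A(x)=1_{\{x=\xi_0\}}+a(x-\xi_0)-E_x[a(S_{\sigma_A}-\xi_0)],
\end{equation}
which does not depend on the choice of $\xi_0\in A$ \cite[Section 2.3]{U}.

For recurrent aperiodic walks and fixed $x,y$, Kesten \cite{K} proved that the ratio of $p_A^n(x,y)$ to $\sum_{\xi\in A}P_\xi[\sigma_A=n]$ tends to $u_A(x)u_{-A}(-y)$. Suppose for a moment that
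\begin{equation}\label{mom}
EX=0,\qquad E|X|^2<\infty,
\end{equation}
and put $\kappa=\pi\sqrt{\det\mathrm{Cov}(X)}$, so that $2\kappa G_n\sim\log n$ and $\kappa u_A(x)\sim\log|x|$. Uchiyama \cite{U} proved that, uniformly for $|x|\vee|y|\le M\sqrt n$,
\begin{equation}\label{U}
p_A^n(x,y)=\frac{4\kappa^2u_A(x)u_{-A}(-y)}{(\log n)^2}\,p^n(y-x)(1+o(1)).
\end{equation}
The case of the first return to the origin goes back to Jain and Pruitt \cite{JP}.

Without (\ref{mom}), the first return probability has been found for transient asymptotically stable walks by Doney and Korshunov \cite{DK}. Alexander and Berger \cite{AB} obtain it in a locally averaged form when $p^n(0)$ varies regularly and $G_n$ slowly. Asymptotically stable walks on $\Z$ are treated in \cite{Us}. For Brownian motion, Collet, Mart\'inez and San Mart\'in \cite{CMS} read the analogue of (\ref{U}) as a product of two survival probabilities, and Uchiyama \cite{Ub} went beyond the parabolic region. Factorizations up to constants are known for unimodal L\'evy processes \cite{BGR}. Here we remove from (\ref{U}) both the moment condition and the parabolic restriction, and we determine the order of the error.

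Our estimates are uniform in the law $p$. Fix $\e>0$ and a finite set $F$ that generates $\Z^2$ as a semigroup, and let
$$\cP_\e=\{p:\ p(f)\ge\e\ \text{ for all } f\in F\}.$$
Every irreducible law belongs to such a class, and we always assume $p\in\cP_\e$. Let $\Omega$ be the set of $x$ from which there starts an unbounded path with steps in $F$ that avoids $A$ at all positive times. Define $\hat\Omega$ likewise with $-F$. Both sets have finite complement (see the proof of Lemma \ref{reg}). Hence, for a given walk and $F$ large enough, $\Omega$ omits only the points from which the killed walk is trapped in a finite set. Such points must be excluded in (\ref{U}) as well \cite[Remark 1(a)]{U}. {\it Throughout, $x\in\Omega$ and $y\in\hat\Omega$ unless otherwise stated.} Put
$$q_n(x)=P_x[\sigma_A>n],\quad \hat q_n(y)=P_{-y}[\sigma_{-A}>n],\quad H_n(z)=2+\log^+\frac1{np^n(z)}.$$

\begin{thm}\label{T1}
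Let $0<\delta<1$. There are constants $C$ and $n_0$, depending only on $A,F,\e,\delta$, such that whenever $n\ge n_0$ and $H_n(y-x)\le n^{1-\delta}$,
\begin{equation}\label{main}
\left|\log\frac{p_A^n(x,y)}{q_n(x)\,\hat q_n(y)\,p^n(y-x)}\right|\le C\,\frac{\log H_n(y-x)}{\log n}.
\end{equation}
In particular $p_A^n(x,y)\sim q_n(x)\hat q_n(y)p^n(y-x)$ if $p^n(y-x)\ge\exp(-n^{o(1)})$.
\end{thm}

\begin{cor}\label{C1}
{\rm (i)} If the walk is recurrent and $x,y$ are fixed, then along any sequence of $n$ for which $p^n(y-x)\ge\exp(-n^{o(1)})$,
\begin{equation}\label{cor}
p_A^n(x,y)=\frac{u_A(x)u_{-A}(-y)}{G_n^2}\,p^n(y-x)(1+o(1)).
\end{equation}
{\rm (ii)} Under {\rm(\ref{mom})}, formula {\rm(\ref{cor})} holds uniformly for $|x|\vee|y|\le M\sqrt n$ with $O(1/\log n)$ in place of $o(1)$. So does {\rm(\ref{U})} if $E|X|^{2+\eta}<\infty$ for some $\eta>0$.
\end{cor}

The last assertion improves the error $o(\log\log n/\log n)$ announced in \cite[Remark 1(b)]{U}. To describe what happens outside the parabolic region, put
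$$\Pi(L)=\Big(1\wedge\frac{\kappa u_A(x)}{\log L}\Big)\Big(1\wedge\frac{\kappa u_{-A}(-y)}{\log L}\Big).$$

\begin{thm}\label{T2}
Assume {\rm(\ref{mom})}. Let $n\to\infty$, and let $x,y$ vary with $n$ so that $p^n(y-x)>0$.

{\rm (i)} If $|y-x|\le n^{1/2+o(1)}$, or more generally if $p^n(y-x)\ge\exp(-n^{o(1)})$, then $p_A^n(x,y)\sim\Pi(\sqrt n)\,p^n(y-x)$.

{\rm (ii)} If $|y-x|\le n^{1-\delta}$ for a fixed $\delta>0$, then $p_A^n(x,y)\asymp\Pi(\sqrt n)\,p^n(y-x)$.

{\rm (iii)} If $Ee^{\eta|X|}<\infty$ for some $\eta>0$ and $|y-x|=o(n)$, then
$$p_A^n(x,y)\sim\Pi\Big(\sqrt n\wedge\frac n{|y-x|}\Big)\,p^n(y-x).$$
\end{thm}

Part (iii) is the lattice counterpart of \cite[Theorem 1]{Ub}. At distances of order $n$ the factorization persists, but the survival probabilities must be computed for the steps that the bridge actually uses. Write $q_n^\mu,\hat q_n^\mu$ for these probabilities when the step law is $\mu$. Let $\mu_n$ be the empirical law of $X_1,\dots,X_n$, and put $\Lambda(h)=\log Ee^{h\cdot X}$ and $p_h(w)=e^{h\cdot w-\Lambda(h)}p(w)$.

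\begin{thm}\label{T3}
{\rm (i)} Let $\Theta$ be a compact subset of the interior of $\{\Lambda<\infty\}$. Uniformly for $y-x=n\nabla\Lambda(h)$ with $h\in\Theta$,
$$p_A^n(x,y)=q_n^{p_h}(x)\,\hat q_n^{p_h}(y)\,p^n(y-x)\big(1+O(1/\log n)\big).$$
{\rm (ii)} Let $p$ be any irreducible law and $K$ a compact subset of the interior of the convex hull of its support. Uniformly for $(y-x)/n\in K$,
$$p_A^n(x,y)=E_x\big[q_n^{\mu_n}(x)\,\hat q_n^{\mu_n}(y);\,S_n=y\big]\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big).$$
\end{thm}

\noindent{\sc Remark 1.} Assertions (a) to (c) are proved in Section 5.3.

(a) The order of the bound (\ref{main}) cannot be improved.

(b) The range $n^{1/2+o(1)}$ in Theorem \ref{T2}(i) cannot be enlarged. Beyond it the answer depends on the tail of $p$.

(c) The condition on $p^n(y-x)$ in Corollary \ref{C1}(i) cannot be dropped, even for symmetric recurrent walks. Theorem \ref{T3}(ii), on the other hand, applies to fixed $x,y$ for every walk.

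(d) We do not know whether the factor $\log\log n$ in Theorem \ref{T3}(ii) is needed, and we do not treat the boundary of the convex hull.

\medskip
The proof of (\ref{U}) in \cite{U} rests on overshoot estimates and on the local asymptotics of the hitting time of a point. We use instead the exchangeability of the steps of a bridge. By an {\it urn} of size $n$ we mean a family of $n$ points of $\Z^2$, repetitions allowed, and by its {\it law} we mean its empirical distribution. Under $\Q$, the variables $X_1,\dots,X_n$ are these points in uniformly random order. The following estimate replaces all moment conditions.

\begin{prop}\label{P1}
There is $C=C(F,\e)$ such that for every urn of size $n\ge2$ with law in $\cP_\e$ and every $w\in\Z^2$,
$$\Q\big[Z_k=w\ \text{ for some } k\in[n/10,\,9n/10]\big]\le C/\log n.$$
\end{prop}

Proposition \ref{P1} is proved in Section 2, Theorem \ref{T1} in Section 3 and Theorem \ref{T3} in Section 4. The explicit formulas are derived in Section 5.

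\section{Hitting estimates and proof of Proposition \ref{P1}}

In this section constants depend only on $A,F,\e$. We write $\Q[\,\cdot\,]$ for expectations as well as for probabilities.

\subsection{Preliminary results}

Let $T=[-\pi,\pi]^2$. Integrals in $\theta$ are taken with respect to $d\theta/(2\pi)^2$, over $T$ unless otherwise indicated. Put
$$\phi(\theta)=\sum_wp(w)e^{i\theta\cdot w},\qquad\Psi=1-\phi,\qquad\psi=\mathrm{Re}\,\Psi .$$
The set $F$ lies on no line, so the zeros of $\sum_{f,f'\in F}(1-\cos\theta\cdot(f-f'))$ form a lattice. This sum is at least $c\rho^2$, where $\rho=\rho(\theta)$ is the distance from $\theta$ to that lattice. Since $F$ also generates $\Z^2$, we have for $\theta\in T$
\begin{equation}\label{basic}
\psi\ge c|\theta|^2,\qquad1-|\phi|\ge c\rho^2,\qquad\text{and hence}\quad\sup_wp^k(w)\le C/k .
\end{equation}
Hoeffding's inequality \cite{H}, which holds for sampling with or without replacement, shows that for a sample of size $k$ from a law in $\cP_\e$,
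\begin{equation}\label{hoef}
\mathrm{Prob}[\mu_k\notin\cP_{\e/2}]\le|F|\,e^{-k\e^2/2}.
\end{equation}
In Lemmas \ref{decay}, \ref{local} and \ref{occ}, $\Q$ refers to an urn of size $n$ with law $p\in\cP_\e$.

\begin{lem}\label{decay}
For $k\le n/2$ we have $|\Q[e^{i\theta\cdot Z_k}]|\le Ce^{-ck\rho^2}$.
\end{lem}

\begin{proof}
Exchanging $X_j$ and $X_{k+j}$ with probability $1/2$, independently for $j\le k$, preserves $\Q$. So the left side is at most $\Q\big[\prod_{j\le k}|\cos\frac12\theta\cdot(X_j-X_{k+j})|\big]$. Reveal the pairs one by one. For each of the first $k'=k\wedge\lfloor\e n/4\rfloor$ pairs, every value $(f,f')\in F^2$ has conditional probability at least $\e^2/4$. As $1-|\cos(t/2)|\ge\frac14(1-\cos t)$, the expectation is at most $(1-c\rho^2)^{k'}$. Finally $k'\ge\e k/2-1$ and $\rho$ is bounded.
\end{proof}

\begin{lem}\label{local}
Let $I,J\subset\{1,\dots,n\}$ be disjoint, with $1\le k=|I|\le n/6$ and $|I|+|J|\le m\le2n/3$. Put $Z_I=\sum_{i\in I}X_i$ and $\cF_J=\sigma(X_j:j\in J)$. Then for all $w$,
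$$\Q\Big[\big|\Q[Z_I=w\,|\,\cF_J]-p^k(w)\big|\Big]\le C\sqrt{\frac mk}\,\frac{\log n}n .$$
\end{lem}

\begin{proof}
We may take $J=\{1,\dots,j\}$ and $I=\{j+1,\dots,j+k\}$. Let $\phi_l$ be the characteristic function of the law of the urn left after $l\le m$ draws. Then $(n-l)(\phi-\phi_l)=\sum_{t\le l}(e^{i\theta\cdot X_t}-\phi)$, and the mean square modulus of this sum is $\frac{l(n-l)}{n-1}(1-|\phi|^2)$. Hence
$$\Q[|\phi_l-\phi|]\le3n^{-1}\sqrt{m(1-|\phi|^2)}.$$
Put $Y_l=\Q[e^{i\theta\cdot(Z_{j+l}-Z_j)}|\cF_J]$. Conditioning on the first $j+l$ draws gives $|Y_{l+1}-\phi Y_l|\le\Q[\,|\phi_{j+l}-\phi|\,|\cF_J]$. Therefore, by (\ref{basic}),
$$\Q[|Y_k-\phi^k|]\le\frac{3\sqrt m}n\,\frac{\sqrt{1-|\phi|^2}}{1-|\phi|}\le\frac{C\sqrt m}{n\rho}.$$
The integral of this over $\{\rho\le(\log n)/\sqrt k\}$ obeys the asserted bound. On the rest of $T$, apply (\ref{hoef}) and Lemma \ref{decay} to the urn left after $j$ draws, whose size is at least $n/3\ge2k$. This gives $\Q[|Y_k|]+|\phi|^k\le Ce^{-c(\log n)^2}\le C/n$. Fourier inversion completes the proof.
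\end{proof}

\subsection{Occupation estimates}

For $\lambda>0$ put
$$V(\lambda)=\int\frac1{\lambda+|\Psi|},\qquad W(\lambda)=\int\frac\lambda{(\lambda+|\Psi|)^2}.$$
Using $|\Psi|$ here, and not $\psi$, is what allows for an arbitrary drift.

\begin{lem}\label{occ}
For large $n$ and all $w$, $\ \sum_{n/10\le k\le9n/10}\Q[Z_k=w]\le CW(1/n)$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_n$ be the points of the urn and $b_j=1-e^{i\theta\cdot x_j}$. Keeping each point independently with probability $t$, we get
$$\sum_k\binom nkt^k(1-t)^{n-k}\,\Q[Z_k=w]=\int e^{-i\theta\cdot w}\prod_j(1-tb_j).$$
Let $\chi\ge0$ be smooth, compactly supported in $(0,1)$, and equal to $1$ on $[\frac1{20},\frac{19}{20}]$. Chebyshev's inequality for the beta distribution gives $\int_0^1\chi(t)\binom nkt^k(1-t)^{n-k}dt\ge c/n$ for the $k$ in question. It therefore suffices to prove
\begin{equation}\label{osc}
\Big|\int_0^1\chi(t)\prod_j(1-tb_j)\,dt\Big|\le\frac C{(1+n|\Psi|)^2}.
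\end{equation}
Write the product as $e^{-itn\,\mathrm{Im}\Psi}R(t)$, where $R=\prod_jg_j$ and $g_j(t)=(1-tb_j)e^{it\,\mathrm{Im}\,b_j}$. From $\mathrm{Re}\,b_j=|b_j|^2/2$ we find
$$|g_j|^2=1-t(1-t)|b_j|^2,\qquad|g_j'|\vee|g_j''|\le3|b_j|^2,\qquad\sum_j|b_j|^2=2n\psi .$$
On the support of $\chi$, a product of all but at most two of the $|g_j|$ is thus at most $Ce^{-cn\psi}$, and $|R|+|R'|+|R''|\le C(1+n\psi)^2e^{-cn\psi}$. Integrating by parts twice if $n|\mathrm{Im}\Psi|>1$, we bound the left side of (\ref{osc}) by $C(1+n\psi)^2e^{-cn\psi}(1+n|\mathrm{Im}\Psi|)^{-2}$. This implies (\ref{osc}).
\end{proof}

\begin{lem}\label{green}
For large $n$ and $\ell=\lfloor\sqrt n\rfloor$, $\ W(1/n)\le CG_\ell/\log n$.
\end{lem}

\begin{proof}
With $b=1-e^{i\theta\cdot X}$ we have $\Psi(2\theta)=E[2b-b^2]$ and $E|b|^2=2\psi(\theta)$, so
\begin{equation}\label{double}
|\Psi(2\theta)|\le2|\Psi(\theta)|+2\psi(\theta)\le4|\Psi(\theta)|.
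\end{equation}
Substituting $2\theta$ for $\theta$ and using the first inequality, we get
$$V(\lambda)\ge V(4\lambda)\ge\int_{T/2}\frac1{\lambda+|\Psi|-\frac12(|\Psi|-\psi)}\ge\int_{T/2}\Big[\frac1{\lambda+|\Psi|}+\frac{|\Psi|-\psi}{2(\lambda+|\Psi|)^2}\Big].$$
Since $|\Psi|\ge c$ on $T\setminus(T/2)$, it follows that $\int(|\Psi|-\psi)(\lambda+|\Psi|)^{-2}\le C$. Hence
$$V(\lambda)\le C+\int\frac{\lambda+\psi}{(\lambda+|\Psi|)^2}\le C+\int\mathrm{Re}\frac1{\lambda+\Psi}=C+\sum_{k\ge0}\frac{p^k(0)}{(1+\lambda)^{k+1}}.$$
By (\ref{basic}) and $G_\ell\ge1$, this gives $V(1/\ell)\le CG_\ell$.

The same substitution and (\ref{double}) give $W(4\lambda)\ge W(\lambda)-C\lambda$. Also $V(\lambda)-V(4\lambda)\ge\frac34W(\lambda)$. So for $\lambda=4^j/n$, $j\ge0$,
$$W(1/n)\le W(\lambda)+C\lambda\le\tfrac43\big(V(\lambda)-V(4\lambda)\big)+C\lambda .$$
At least $c\log n$ of these $\lambda$ lie in $[1/\ell,1]$. Summing over them yields $c\,W(1/n)\log n\le\frac43V(1/\ell)+C$.
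\end{proof}

\subsection{Proof of Proposition \ref{P1} and the function $q_n$}

\begin{proof}[Proof of Proposition \ref{P1}]
We may suppose $n$ large. Since $Z_n$ is constant, reversing the order of the draws reduces us to $k\in[n/10,n/2]$. Let $\tau$ be the first such $k$ with $Z_k=w$, or $\infty$ if there is none. Let $\ell=\lfloor\sqrt n\rfloor$. On $\{\tau=t\}$ the $k\le\ell$ draws following $t$ may be exchanged with the last $k$ draws. Hence
\begin{align*}
\sum_{n/10\le k\le9n/10}\Q[Z_k=w]&\ge\sum_{k=0}^\ell\Q[\tau<\infty,\ Z_n-Z_{n-k}=0]\\
&\ge G_\ell\,\Q[\tau<\infty]-Cn^{-1/4}\log n,
\end{align*}
by Lemma \ref{local} with $J=\{1,\dots,\half\}$. The left side is at most $CG_\ell/\log n$ by Lemmas \ref{occ} and \ref{green}, and $G_\ell\ge1$.
\end{proof}

We use the odd steps to move forward from $x$ and the even steps to move backward from $y$. Let $\cE_k$ be the event that
$$x+X_1+X_3+\dots+X_{2j-1}\notin A\quad\text{and}\quad y-X_2-X_4-\dots-X_{2j}\notin A$$
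for $1\le j\le k$. Put $r_k=P[\cE_k]=q_k(x)\hat q_k(y)$. Taking the steps in the order $X_1,X_3,\dots,X_4,X_2$, we see that for $n\ge2$
\begin{equation}\label{rep}
p_A^n(x,y)=P[\cE_{\half},\ Z_n=y-x].
\end{equation}
For $2\le k\le n/4$ put
$$N=N(k)=8k\wedge n,\qquad\cD_k=\cE_{2k}\setminus\cE_{\lfloor N/2\rfloor}.$$
If $m\in[2,n/4]$ is a power of two, the events $\cD_k$, with $k$ running over the powers of two in $[m,n/4]$, partition $\cE_{2m}\setminus\cE_{\half}$.

\begin{lem}\label{scale}
Let $\mathbf M$ be any exchangeable law of $(X_1,\dots,X_n)$. On the event $\{\mu_N\in\cP_{\e/2}\}$,
$$\mathbf M[\cD_k\,|\,\mu_N]\le\frac C{\log k}\,\mathbf M[\cE_k\,|\,\mu_N]+Ce^{-ck}.$$
These conditional probabilities are functions of $\mu_N$ that do not depend on $\mathbf M$.
\end{lem}

\begin{proof}
Given $\mu_N$, the variables $X_1,\dots,X_N$ are the draws from the urn of size $N$ with law $\mu_N$. This proves the last assertion. Condition further on the first $2k$ draws, which determine $\cE_k$. The remaining urn has size $N'\in[2k,6k]$, and by (\ref{hoef}) its law is in $\cP_{\e/4}$ except with probability $Ce^{-ck}$. If $\cD_k$ occurs, then $\cE_k$ occurs, and for some $j\in(k,N'/2]$ the sum of the next $j$ odd draws, or of the next $j$ even draws, takes one of $|A|$ prescribed values. Apply Proposition \ref{P1} to the remaining urn.
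\end{proof}

\begin{lem}\label{reg}
There is $\beta>0$ such that for $2\le m\le n$,
$$0\le\log\frac{r_m}{r_n}\le C\,\frac{\log(2n/m)}{\log m},\qquad r_n\ge c(\log n)^{-\beta}.$$
The same bounds hold for $q_n(x)$ and for $\hat q_n(y)$.
\end{lem}

\begin{proof}
We first show that $q_n(x)\ge c/n$. Let $A\subset\{|\xi|<R_0\}$. Choose $j$ so that for every unit vector $\be$ some $f\in F$ has $j\,\be\cdot f\ge R_0$, and put $R=R_0+j\max_F|f|$. Let $|x|\ge R$ and $\be\perp x$. Repeating the step $f$ leads from $x$, in $j$ steps and without meeting $A$, into the half-plane $\{w:\be\cdot w\ge R_0\}$, which is disjoint from $A$. In particular all such $x$ lie in $\Omega$. Choose the sign of $\be$ so that $P[\be\cdot Z_n\ge0]\ge1/2$. A real sequence with non-negative sum has a cyclic shift all of whose partial sums are non-negative. So $P[\be\cdot Z_k\ge0\text{ for all }k\le n]\ge1/2n$, and $q_n(x)\ge\e^j/2n$. Each of the finitely many other points of $\Omega$ is joined to $\{|w|\ge R\}$ by a fixed path with steps in $F$ that avoids $A$. The same argument applies to $\hat q_n$, so $r_n\ge c/n^2$.

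Put $\gamma_k=r_{2k}/r_k$, where $k$ is a power of two. Lemma \ref{scale} for $\mathbf M=P$ and $n=8k$, together with (\ref{hoef}) and $r_k\ge c/k^2$, gives $r_{2k}-r_{4k}\le Cr_k/\log k$. That is,
$$1-\gamma_{2k}\le C/(\gamma_k\log k).$$
So there is $k_0$ such that, for $k\ge k_0$, $\gamma_k\ge1/8$ implies $\gamma_{2k}\ge1-8C/\log k\ge1/8$. Since $r_k\ge c/k^2$, the first $k\ge k_0$ with $\gamma_k\ge1/8$ is bounded by a constant, and up to that point $\gamma_k\ge c$. Thus $-\log\gamma_k\le C/\log(2k)$ for all powers of two. Summation and monotonicity give both bounds. They pass to each factor of $r_n$, since both factors are non-increasing in $n$ and at most $1$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Constants may now depend on $\delta$ as well. Put $z=y-x$ and $H=H_n(z)$, and let $\B=P[\,\cdot\,|Z_n=z]$ be the law of the bridge. It is exchangeable, and $p_A^n(x,y)=p^n(z)\B[\cE_{\half}]$ by (\ref{rep}). Let $\Delta_j$ be the total variation distance between the laws of $(X_1,\dots,X_j)$ under $\B$ and under $P$. The next lemma uses Csisz\'ar's entropy argument for conditional limit theorems \cite{C}.

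\begin{lem}\label{ent}
For $1\le j\le n$, $\ \Delta_j\le C\sqrt{jH/n}$.
\end{lem}

\begin{proof}
We may suppose $j\le n'=\half$. The law of the first $n'$ steps under $\B$ has density $p^{n-n'}(z-Z_{n'})/p^n(z)\le Ce^H$ with respect to $P$, by (\ref{basic}). Its relative entropy is therefore at most $CH$. Relative entropy with respect to a product measure is superadditive over disjoint blocks of coordinates. By exchangeability, that of the first $j$ steps is at most $CH/\lfloor n'/j\rfloor$. Apply Pinsker's inequality.
\end{proof}

\begin{lem}\label{var}
Let $Y\in[0,1]$ be a function of $X_1,\dots,X_j$, and let $2j\le N\le n$. Under either of $P$ and $\B$, the mean of $(E[Y|\mu_N]-EY)^2$ is at most $j^2/N+2\Delta_{2j}$.
\end{lem}

\begin{proof}
$E[Y|\mu_N]-EY$ is the average of $Y-EY$ evaluated at all $j$-tuples of distinct indices in $\{1,\dots,N\}$. Expand the square. A fraction at most $j^2/N$ of the pairs of tuples overlap. A disjoint pair contributes $0$ under $P$, hence at most $2\Delta_{2j}$ under $\B$.
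\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\ell=\lfloor n^{\delta/8}\rfloor$ and let $m$ be the power of two in $[n^{\delta/2},2n^{\delta/2})$. Let $k$ run over the powers of two in $[m,n/4]$, with $N=N(k)$. By Lemma \ref{reg}, $r_n\le r_\ell\le Cr_n$, and every negative power of $n$ is $o(r_n/\log n)$. Let
$$\mathcal G_k=\{\mu_N\in\cP_{\e/2},\ P[\cE_\ell\,|\,\mu_N]\le2r_\ell\}.$$
Apply Lemmas \ref{ent} and \ref{var} to the indicators of $\cE_\ell$ and of $\{X_1=f\}$, $f\in F$. As $H\le n^{1-\delta}$, Chebyshev's inequality gives
\begin{equation}\label{bad}
P[\mathcal G_k^c]+\B[\mathcal G_k^c]\le Cn^{-\delta/4}r_\ell^{-2}\le Cn^{-\delta/5}.
\end{equation}
By Lemma \ref{scale}, the conditional probability of $\cD_k$ given $\mu_N$ is the same function of $\mu_N$ under $P$ and $\B$. On $\mathcal G_k$ it is at most $Cr_n/\log n$, because $\cE_k\subset\cE_\ell$. Consequently
$$|\B[\cD_k]-P[\cD_k]|\le\frac{Cr_n}{\log n}\,\Delta_N+Cn^{-\delta/5}.$$
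Lemma \ref{ent} gives $\sum_k\Delta_{N(k)}\le C\sum_k(1\wedge\sqrt{kH/n})\le C\log H$, and also
\begin{equation}\label{start}
|\B[\cE_m]-r_m|+|\B[\cE_{2m}]-r_{2m}|\le2\Delta_{4m}\le Cn^{-\delta/4}.
\end{equation}
Since $r_{\half}=r_n(1+O(1/\log n))$, summing over $k$ yields
\begin{equation}\label{diff}
\big|\B[\cE_{\half}]/r_n-1\big|\le C\log H/\log n .
\end{equation}

To pass to logarithms it remains to show that $\B[\cE_{\half}]\ge cr_n$. Put $\alpha_j=\B[\cE_{j\wedge\half}]$. By Lemma \ref{scale} and (\ref{bad}),
$$\alpha_{2k}-\alpha_{4k}\le C_1\alpha_k/\log n+C_1n^{-\delta/5}.$$
By (\ref{start}) and Lemma \ref{reg}, $\alpha_m\sim\alpha_{2m}\sim r_m$. We claim that $\alpha_{4k}\ge(1-3C_1/\log n)\alpha_{2k}$ for every $k$, if $n$ is large. Suppose this holds at all earlier scales, of which there are fewer than $\log_2n$. Then $\alpha_k\le2\alpha_{2k}$ and
$$\alpha_{2k}\ge\tfrac12(1-3C_1/\log n)^{\log_2n}\,r_m\ge cr_n\ge n^{-\delta/5}\log n,$$
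so the claim holds at $k$. By induction it holds throughout, and the same product bound gives $\B[\cE_{\half}]\ge cr_n$. Together with (\ref{diff}) this proves (\ref{main}).
\end{proof}

\section{Proof of Theorem \ref{T3}}

We first prove the factorization for a single urn.

\begin{prop}\label{P2}
For an urn of size $n$ with law $p$, uniformly in $p\in\cP_\e$, $x$ and $y$,
$$\Q[\cE_{\half}]=q_n^p(x)\,\hat q_n^p(y)\big(1+O(\log\log n/\log n)\big).$$
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{add}
|\Q[\cE_m]-r_m|\le C(m/n)\log n\qquad(m\le n/6).
\end{equation}
Let $\mathcal C$ be an event determined by the last $m$ draws. For $0\le j\le m$ and arbitrary $w\in\Z^2$ put
$$t_j(w)=\Q[\mathcal C,\ w+Z_i\notin A\text{ for }1\le i\le j].$$
Decompose according to the last visit to $A$ during $[1,j]$. If this occurs at time $k$, apply Lemma \ref{local} with $I=\{1,\dots,k\}$, letting $J$ consist of $k+1,\dots,j$ and the last $m$ indices. This gives
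$$\Q[\mathcal C]=t_j(w)+\sum_{k=1}^j\sum_{\xi\in A}p^k(\xi-w)\,t_{j-k}(\xi)+O\Big(\frac mn\log n\Big).$$
For independent steps the same identity holds without error, with $1$ and $q_j$ in place of $\Q[\mathcal C]$ and $t_j$. So $d_j=t_j-\Q[\mathcal C]q_j$ satisfies
$$\eta_j(w):=d_j(w)+\sum_{k=1}^jE_w[d_{j-k}(S_k);S_k\in A]=O\Big(\frac mn\log n\Big).$$
By the strong Markov property the sum equals $E_w[\eta_{j-\sigma_A}(S_{\sigma_A});\sigma_A\le j]$. Hence $d_j(w)=O((m/n)\log n)$. Use this first for the reflected urn, with $\mathcal C$ the sure event. Then use it for the given urn, with $\mathcal C$ the event that the last $m$ draws, run backward from $y$, avoid $A$. This proves (\ref{add}).

Now let $m$ be a power of two of order $n(\log n)^{-\beta-2}$. By (\ref{add}) and Lemma \ref{reg}, both $\Q[\cE_m]$ and $\Q[\cE_{2m}]$ equal $r_n(1+O(\log\log n/\log n))$. There are $O(\log\log n)$ powers of two $k$ in $[m,n/4]$. For each of them $\Q[\cD_k]\le Cr_n/\log n$, by Lemma \ref{scale} and (\ref{hoef}).
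\end{proof}

From here on constants may depend on the walk. Let $\Gamma$ be the group generated by the differences of points of the support of $p$. Call $(n,z)$ {\it admissible} if $z\in nf+\Gamma$ for $f\in F$; this holds whenever $p^n(z)>0$. If $E|X|^2<\infty$, the classical local limit theorem (see \cite[Section 7]{S}) gives, for each $M$ and large $n$,
\begin{equation}\label{llt}
p^n(z)\ge c/n\quad\text{if $(n,z)$ is admissible and }|z-nEX|\le M\sqrt n.
\end{equation}
We also use its standard uniform version: (\ref{llt}) is uniform over any family of laws with a common support that is compact in total variation and has bounded third moments.

\begin{proof}[Proof of Theorem \ref{T3}]
Put $z=y-x$ and $v=z/n$. We may suppose $p^n(z)>0$.

(i) The laws $p_h$, $h\in\Theta$, lie in one class $\cP_{\e'}$ and have the same bridges as $p$. If $\nabla\Lambda(h)=v$, then $p_h$ has mean $v$, so $p_h^n(z)\ge c/n$ by (\ref{llt}). Apply Theorem \ref{T1} to $p_h$.

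(ii) It suffices to find $\e'>0$ such that, uniformly for $v\in K$,
\begin{equation}\label{nondeg}
\B[\mu_n\notin\cP_{\e'}]\le Ce^{-cn}.
\end{equation}
Indeed, we may then condition on $\mu_n$ in (\ref{rep}) and apply Proposition \ref{P2}. The exceptional event is negligible by the lower bound of Lemma \ref{reg}.

We prove (\ref{nondeg}) by the truncation familiar from Cram\'er's theorem. Put $\Lambda_R(h)=\log E[e^{h\cdot X};|X|\le R]$ for $R\le\infty$. Choose $R_0$ so that the part of the support in $\{|w|\le R_0\}$ contains $F$, has differences generating $\Gamma$, and has $K$ in the interior of its convex hull. For $R\ge R_0$ and $v\in K$, the function $h\mapsto h\cdot v-\Lambda_R(h)$ is upper semicontinuous, non-negative at $0$, and at most $C-c|h|$. Its maximum $\Lambda_R^*(v)$ is therefore attained in a fixed ball. These functions decrease to $h\cdot v-\Lambda(h)$ as $R\to\infty$, so $\Lambda_R^*\downarrow\Lambda_\infty^*$. The convergence is uniform on $K$, since the $\Lambda_R^*$ have a common Lipschitz constant there.

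For finite $R$, the truncated law tilted by the maximizer has mean $v$. So (\ref{llt}) gives
$$p^n(z)\ge c_Rn^{-1}e^{-n\Lambda_R^*(v)}.$$
If $h$ is a maximizer for $R=\infty$, then $\Lambda(h)\le h\cdot v\le C$, so $p_h\in\cP_{2\e'}$ for a fixed $\e'$. By (\ref{hoef}) applied to $p_h$,
$$P[\mu_n\notin\cP_{\e'},\ Z_n=z]\le Ce^{-n\Lambda_\infty^*(v)-c_1n}.$$
Choosing $R$ with $\Lambda_R^*\le\Lambda_\infty^*+c_1/2$ on $K$ gives (\ref{nondeg}).
\end{proof}

\section{Proofs of Corollary \ref{C1} and Theorem \ref{T2}}

\subsection{The function $u_A$ and proof of Corollary \ref{C1}}

The next lemma is a quantitative form of a ratio theorem of Kesten and Spitzer \cite{KS}.

\begin{lem}\label{surv}
If the walk is recurrent, then $u_A>0$ on $\Omega$, and uniformly in $x$,
$$G_nq_n(x)=\Big[u_A(x)+O\Big(\frac{1+|x|}{\sqrt n}\Big)\Big]\big(1+O(1/G_n)\big).$$
If $A=\{0\}$, then $(G_n+O(1))q_n(0)=1+O(1/\log n)$ uniformly over all $p\in\cP_\e$.
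\end{lem}

\begin{proof}
Put $s=1-1/n$, $g(w)=\sum_ks^kp^k(-w)$, $a_s=g(0)-g$ and
$$\bar q=1-E_x[s^{\sigma_A}]=(1-s)\sum_{k\ge0}s^kq_k(x).$$
By (\ref{basic}), $g(0)=G_n+O(1)$ and $G_n\le C\log n$. By Lemma \ref{reg}, $|q_k(x)/q_n(x)-1|\le C(1+|\log(k/n)|)/\log n$ for $k\ge\sqrt n$, while smaller $k$ contribute $O(n^{-1/2})$ to $\bar q$. Hence $\bar q=q_n(x)(1+O(1/\log n))$. The first entrance decomposition $g(x-\xi_0)=1_{\{x=\xi_0\}}+E_x[s^{\sigma_A}g(S_{\sigma_A}-\xi_0)]$ can be written as
\begin{equation}\label{res}
g(0)\bar q=1_{\{x=\xi_0\}}+a_s(x-\xi_0)-E_x[s^{\sigma_A}a_s(S_{\sigma_A}-\xi_0)].
\end{equation}
This proves the last assertion.

We have $a_s(w)=\int(1-e^{i\theta\cdot w})/(1-s\phi)$, and $a(w)$ is the same integral with $s=1$ \cite[Section 12]{S}. Thus by (\ref{basic}),
$$|a_s(w)-a(w)|\le\int\frac{C|w|}{|\theta|(1+n|\theta|^2)}\le\frac{C|w|}{\sqrt n}.$$
In the recurrent case replace $a_s$ by $a$ in (\ref{res}), and then remove the factor $s^{\sigma_A}$, at a further cost $O(\bar q)$. By (\ref{u}) we get $(G_n+O(1))\bar q=u_A(x)+O((1+|x|)/\sqrt n)$, as required. As $q_n(x)\ge c(\log n)^{-\beta}$, this also forces $u_A(x)>0$.
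\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Part (i) follows from Theorem \ref{T1} and Lemma \ref{surv}, applied to $A$ and to $-A$. In (ii) we may suppose $p^n(y-x)>0$, and then $H_n(y-x)=O(1)$ by (\ref{llt}). Also $G_n\asymp\log n$ and $u_A(x)\ge c\log(2+|x|)$. So the relative error in Lemma \ref{surv} is $O(1/\log n)$ for $|x|\le M\sqrt n$. If $E|X|^{2+\eta}<\infty$, the remainder in the local limit theorem at the origin is summable \cite[Lemma 2.2]{U}, so $2\kappa G_n=\log n+O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{lem}\label{two}
Assume {\rm(\ref{mom})}. Then, uniformly in $x$,
\begin{equation}\label{qn}
q_n(x)\sim1\wedge\frac{\kappa u_A(x)}{\log\sqrt n}.
\end{equation}
Moreover $H_n(z)\le C(1+|z|^2/n)$ if $n$ is large, $p^n(z)>0$ and $|z|\le cn$.
\end{lem}

\begin{proof}
For $|x|\le\sqrt n$, (\ref{qn}) follows from Lemma \ref{surv} and $q_n\le1$. For $|x|>\sqrt n$ its right side tends to $1$. With $m=\lfloor n/\log n\rfloor$, Kolmogorov's inequality gives $q_m(x)\to1$, and $q_n(x)\sim q_m(x)$ by Lemma \ref{reg}.

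For the second assertion put $l=1\vee\lceil|z|^2/n\rceil$ and $j=\lfloor n/l\rfloor$. Then $j$ is large and $|z|/l\le2\sqrt j$. Cut the time into $l$ blocks of length $j$ or $j+1$. Require $Z$ to be within $\sqrt j$ of $iz/l$ after the $i$-th block for $i<l$, and at $z$ after the last. By (\ref{llt}), each of the first $l-1$ requirements has conditional probability at least $c$. The last displacement is automatically admissible, so it has probability at least $c/n$. Hence $p^n(z)\ge c^l/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Parts (i) and (ii) follow from Theorem \ref{T1} and Lemma \ref{two}.

For (iii) put $v=(y-x)/n\to0$ and $L=\sqrt n\wedge|v|^{-1}$. The inverse function theorem provides $h=O(|v|)$ with $\nabla\Lambda(h)=v$. Write $q_k'=q_k^{p_h}(x)$. Take $\beta$ from Lemma \ref{reg} for a class containing $p$ and all these $p_h$, and put
$$m=\lfloor L^2(\log L)^{-2\beta-2}\rfloor,\qquad m'=n\wedge\lceil L^2(\log L)^{2\beta+2}\rceil .$$
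By Theorem \ref{T3}(i), (\ref{qn}) and duality, it suffices to show that $q_n'\sim q_m(x)$.

The relative entropy of $p_h$ with respect to $p$ is $h\cdot v-\Lambda(h)\le C/L^2$. Pinsker's inequality gives $|q_m'-q_m(x)|\le C(\log L)^{-\beta-1}$. By Lemma \ref{reg}, therefore, $q_m(x)\sim q_m'\sim q_{m'}'$.

It remains to consider $m'<n$, in which case $L=1/|v|$. We have
$$p_h^k(w)\le C/(k+|w-kv|^2).$$
Indeed, if $Z_k=w$, one of the two halves of the sum deviates from its mean by at least $|w-kv|/2$; use Chebyshev's inequality for that half and (\ref{basic}) for the other. The sum of this bound over $j\le k<2j$ is at most $C/(|v|\sqrt j)$, uniformly in $w$. Hence
$$q_{m'}'-q_n'\le\sum_{k>m'}\sum_{\xi\in A}p_h^k(\xi-x)\le\frac C{|v|\sqrt{m'}}\le C(\log L)^{-\beta-1}=o(q_{m'}').\qedhere$$
\end{proof}

\subsection{Proof of Remark 1}

(a) Let $p$ be the simple random walk, $A=\{0\}$, $x=y=0$ and $n$ even. Choose $h$ with $\Lambda(h)=t/n$, where $2\le t\le\frac12n^{1-\delta}$. Then $p_h^k(0)=e^{-kt/n}p^k(0)$. So for $p_h$ we have $H_n(0)=t+O(1)$ and $\pi G_n=\log(n/t)+O(1)$, while its bridge is that of $p$. By Theorem \ref{T1} for $p$ and the last assertion of Lemma \ref{surv}, the ratio in (\ref{main}) for $p_h$ equals
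$$(1-\log t/\log n)^2\,(1+O(1/\log n)).$$
Its logarithm has the exact order $\log t/\log n$ once $t$ exceeds a constant.

(b) Fix $x$ and let $|y|\sim n^{1/2+\eta}$, with $0<\eta<1/2$. For the simple random walk, Theorem \ref{T2}(iii) shows that $p_A^n(x,y)/[\Pi(\sqrt n)p^n(y-x)]\to1/(1-2\eta)$. If $p(w)$ is proportional to $(1+|w|)^{-5}$, then (\ref{mom}) holds and $p^n(y-x)\ge p^{n-1}(0)p(y-x)\ge cn^{-6}$. The same ratio then tends to $1$, by Theorem \ref{T2}(i).

(c) For $A=\{0\}$ and $x=y=0$, formula (\ref{cor}) says that $R_n:=G_n^2P_0[\sigma_A=n]/p^n(0)\to1$. Let $\nu_1$ be the law of the simple random walk, and put $\nu_{j+1}=(1-\e_j)\nu_j+\e_j\lambda_j$, where $\lambda_j$ is uniform on $[-L_j,L_j]^2\cap\Z^2$. The parameters are chosen as follows.

Since $\nu_j$ is recurrent, we can choose $\e_j<2^{-j}$ as small as we please with $\sum_k(1-\e_j)^k\nu_j^k(0)>j$. Next choose an even $n_j>j$ such that the sum up to $n_j$ exceeds $j$, and such that $P_0[\sigma_A=n_j\,|\,S_{n_j}=0]<\e_j^2/j$ for $\nu_j$. This is possible by Corollary \ref{C1}(ii). As $L_j\to\infty$, the contribution of closed paths of length at most $n_j$ that use a step from $\lambda_j$ tends to zero. So for large $L_j$ the law $\nu_{j+1}$ satisfies $j<G_{n_j}<1/\e_j$ and $R_{n_j}<1/j$.

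These strict inequalities persist for $p=\lim\nu_j$ if the later $\e_i$ are small enough. This $p$ is symmetric, irreducible and recurrent, and $\liminf R_n=0$. \qed

\end{document}
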